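# Optimal hybrid Tamm-plasmon exciton-polaritons with GaAs quantum wells and a MoSe₂ monolayer

Claude

*Autonomous unpublished manuscript*

**Hybrid polaritons share one photon between excitons of different materials. In the GaAs–MoSe₂ Tamm device where they were observed, the two coupling strengths were 9 and 20 meV and the emitting state was three quarters photonic. Here, we determine theoretically how far the same excitons can be hybridized in any planar Tamm stack. From Maxwell's equations we derive a family of sharp inequalities between the two couplings and the metal-limited quality factor, and we construct the stacks that reach them. The optimal semiconductor mirror has three layers per period. Calibrated on the observed device, one optimal stack has couplings of 17 and 31 meV and twice the quality factor. At unchanged polariton energy, it raises the GaAs fraction from 9% to 22% and the MoSe₂ fraction from 15.5% to 26%. Within the model, no stack of the same materials improves either coupling or the quality factor further without lowering another of the three.**

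## Introduction

Two exciton species that couple strongly to one optical mode form polaritons with properties of both [1]. Wurdack et al. realized this with four GaAs quantum wells (QWs) and a MoSe₂ monolayer [2] in a Tamm-plasmon structure [3]. They obtained coupling strengths of 9.0 and 20.0 meV. At 140 K their lower polariton was 8.95% GaAs exciton, 15.5% MoSe₂ exciton and 75.6% photon. Condensation was later observed in the same architecture [4]. More recently, WS₂ and perovskite excitons were hybridized at room temperature in an open cavity [5]. The couplings are larger in that system and its middle branch is evenly mixed, but the quoted lower-branch states contain only 2–2.5% of the monolayer exciton.

Several ways to raise a single coupling are known. Wells can be distributed through the Bragg mirror [6–8], and a monolayer can be placed in a low-index spacer [9]. Metal loss can be lowered by redesigning the layers under the metal [10]. Wang, Gogna and Deng asked which planar cavity gives the strongest coupling, and compared four families numerically for one well [11]. These studies evaluate chosen designs and do not bound all others.

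Optimality results exist for related objectives. They include the reflectance of coatings [12], non-quarter-wave pairs for weakly absorbing mirrors [13], and a convex-polygon rule for selecting materials in absorbing multilayers [14]. Karabash, Koch and Verbytskyi applied Hamilton–Jacobi–Bellman equations to the resonances of passive layered cavities [15].

Here, we use dynamic programming to solve the design problem for a hybrid device, in which two exciton species and a metal compete for one field. The number, order and thicknesses of the layers are free, as are the positions of the wells and the monolayer. The excitons are kept in the wave equation, so no single-mode approximation is made. To our knowledge, the resulting limits and the proof that explicit stacks attain them are new. We report no measurement or simulation, and all predicted numbers are evaluations of the formulas given below.

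## Results

### Device model

A device consists of a thick metal, a dielectric cap and a semi-infinite semiconductor. The monolayer lies at $z=0$, anywhere in the cap or on the semiconductor surface. We consider a lower polariton at normal incidence, with a prescribed energy $E$ below the QW and monolayer exciton energies $E_1$ and $E_2$.

Lengths are in units of $\lambda_0/2\pi$, where $\lambda_0$ is the vacuum wavelength. The electric field $F$ is a real, square-integrable solution of

$$F''+[\varepsilon(z)+s\,\delta(z)]F=0. \tag{1}$$

The available materials are as follows.

- The cap contains transparent materials with indices between $c$ and $d$.
- The semiconductor contains transparent materials with indices between $a$ and $b$, and a QW medium W. This medium represents wells and barriers at a fixed period. Its permittivity is $w^2=\eta+\chi$, with background $\eta$ and resonant part $\chi\propto(E_1^2-E^2)^{-1}$.
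- The monolayer has sheet susceptibility $s\propto(E_2^2-E^2)^{-1}$.
- The metal has Drude permittivity $-\kappa^2$ and background $\varepsilon_\infty$.

We assume $c<a<w<b$, $c<d\le b$, $\varepsilon_\infty\ge c^2$ and $0<s\le\kappa$. These conditions hold for the materials considered below.

The norm of a mode in a dispersive medium is the integral of $F^2$ weighted by $\partial(E^2\varepsilon)/\partial(E^2)$, with the sheet included. It equals

$$U+K_1\chi\int_W F^2dz+K_2\,sF(0)^2,\qquad K_j=\frac{E_j^2}{E_j^2-E^2}.$$

Here $U$ is the integral of $F^2$ weighted by the background permittivity. The metal contributes $\varepsilon_\infty F_m^2/2\kappa$ to $U$, where $F_m$ is the field at its surface.

The relative sizes of the three terms define the photon, QW and monolayer fractions $|\gamma|^2$, $|\alpha|^2$ and $|\beta|^2$. The geometry enters through three overlaps,

$$\xi_1=\frac{\eta\int_WF^2dz}{U},\qquad \xi_2=\frac{F(0)^2}{U},\qquad \xi_m=\frac{F_m^2}{U},$$

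which give

$$\left|\frac{\alpha}{\gamma}\right|^2=\frac{K_1\chi}{\eta}\,\xi_1,\qquad \left|\frac{\beta}{\gamma}\right|^2=K_2\,s\,\xi_2,\qquad \frac1Q=\frac{\varepsilon_m''}{2\kappa}\,\xi_m. \tag{2}$$

The last relation is first order in the imaginary part $\varepsilon_m''$ of the metal permittivity. The metal then broadens the polariton by $|\gamma|^2E/Q$.

We define the coupling strengths by

$$V_1=2(E_1-E)|\alpha/\gamma|,\qquad V_2=2(E_2-E)|\beta/\gamma|.$$

These are identities in the three-oscillator model of ref. [2], so our $V_j$ agree with the fitted ones whenever that model applies. At fixed energy, $V_1^2\propto\xi_1$, $V_2^2\propto\xi_2$ and $1/Q\propto\xi_m$.

### The optimal semiconductor mirror

Choose a weight $0\le t<1$ for the QW coupling. We assign to any region the *cost* $\int rF^2dz$. In transparent materials $r=\varepsilon$, and in W

$$r=(1-t)\eta=w^2-h,\qquad h=\chi+t\eta>0.$$

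The cost is thus the photon energy, discounted where it overlaps the wells.

A *lobe* is the interval between consecutive nodes of $F$. Suppose that everything beyond a lobe costs $pF'^2$, with $F'$ taken at its final node. We call $p$ the *price* at that node. Let $T(p)$ be the least possible price at the initial node.

We prove in Methods that the best lobe has three layers, with indices $b$, $w$ and $a$ in that order. The outer phase thicknesses $\varphi_b,\varphi_a\in(0,\pi/2)$ are fixed by

$$[2bT(p)-\varphi_b]\cot\varphi_b=\frac{h}{b^2-w^2},\qquad (2ap+\varphi_a)\cot\varphi_a=\frac{h}{w^2-a^2}. \tag{3}$$

The QW block has phase thickness $\varphi_w=\pi-\psi_b-\psi_a$, where $\tan\psi_n=(w/n)\tan\varphi_n$ for $n=a,b$. The price is

$$T(p)=u-hI+\tau p, \tag{4}$$

with

$$J=\cos^2\varphi_b+\frac{w^2}{b^2}\sin^2\varphi_b,\qquad \tau=\frac{J}{\cos^2\varphi_a+(w^2/a^2)\sin^2\varphi_a},$$

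$$u=\frac{\varphi_b}{2b}+\frac{J\varphi_w}{2w}+\frac{\tau\varphi_a}{2a},\qquad I=\frac{J}{2w^3}\left[\varphi_w+\frac{\sin2\psi_b+\sin2\psi_a}{2}\right].$$

For unit initial slope, $u=\int\varepsilon F^2dz$, $I=\int_WF^2dz$, and $\tau$ is the squared final slope.

Now allow wells only in the first $M\ge1$ lobes of the semiconductor, counting a lobe cut by the surface as the first. The least price of such a mirror, starting from a node, is $p_M$, where

$$p_0=\frac{\pi}{4(b-a)},\qquad p_M=T(p_{M-1}). \tag{5}$$

The sequence decreases to the unique fixed point $p_\infty=T(p_\infty)$. The case $M=\infty$ places no restriction on the wells, and its optimal mirror is periodic.

### Sharp limits on hybridization

Let $Y=-F'/F$ be the local decay rate, measured in the direction away from the monolayer. Let $F^2m(Y)$ be the least cost of completing a lobe with semiconductor materials when the final price is $p_{M-1}$. Let $F^2g_p(Y)$ be the same quantity for cap materials and final price $p$. For $Y\ge0$,

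$$g_p(Y)=(c^2+Y^2)\left[p+\frac{\operatorname{arccot}(Y/c)}{2c}\right]-\frac Y2. \tag{6}$$

Choose a weight $\mu\ge0$ for the metal loss, and set

$$p_c=\frac{\pi}{4(d-c)},\qquad p_\mu=\frac{\mu+\varepsilon_\infty/2\kappa+\kappa/2}{c^2+\kappa^2}-\frac{\arctan(c/\kappa)}{2c},$$

$$p_\downarrow=\min(p_M,p_c),\qquad p_\uparrow=\min(p_\mu,p_c).$$

Our main result is the following. *For all $0\le t<1$, $\mu\ge0$ and $1\le M\le\infty$, every device obeys*

$$\boxed{\;t\,\xi_1+\nu\,\xi_2\le1+\mu\,\xi_m,\qquad \nu=\min(\nu_A,\nu_B),\;} \tag{7}$$

*where*

$$\nu_A=\min_Y\,[g_{p_\downarrow}(Y)+g_{p_\uparrow}(s-Y)],\qquad \nu_B=\min_Y\,[m(Y)+g_{p_\uparrow}(s-Y)]. \tag{8}$$

*The constant $\nu$ cannot be increased.*

Both minimizations are convex problems in one variable, and they correspond to two architectures. In type A, the monolayer sits at a field maximum inside a spacer of index $c$, and the semiconductor begins at a node. In type B, it lies on the semiconductor surface, as in ref. [2].

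The most useful case is $\nu_A\le\nu_B$ with $p_M\le p_c$ and $\mu$ chosen so that $p_\mu=p_c$. Type A then attains equality with *any* number $N\ge0$ of high-index quarter-wave layers between the monolayer and the metal. For $t,\mu>0$, each of these devices is Pareto optimal. A competitor with $V_1$, $V_2$ and $Q$ all at least as large, and one of them larger, would violate Eq. (7).

### Optimal GaAs–MoSe₂ devices

We use the parameters listed in Methods at $\lambda_0=750$ nm, with $M=\infty$ and $t=0.880$. This weight makes the optimal QW block 60 nm thick, which is the four-well block of ref. [2]. Equations (3) and (4) are solved by

$$\varphi_b=0.627,\quad\varphi_w=1.634,\quad\varphi_a=0.8645,\quad p_\infty=1.020,$$

with $h=9.310$, $u=0.4621$, $I=0.03650$ and $\tau=0.880$. One mirror period consists of 22 nm of Al₀.₂₅Ga₀.₇₅As, the QW block, and 34 nm of AlAs.

The cap uses polymethyl methacrylate (PMMA) and an oxide of index 2.2, so $p_c=1.106>p_\infty$. The condition $p_\mu=p_c$ gives $\mu=24.0$. The first minimum in Eq. (8) lies at $Y=0.082$ and is $\nu_A=6.92$. Equation (12) below gives $\nu_B\ge a^2p_\infty+c^2p_c>11.6$. Every stack of these materials therefore satisfies, to the digits shown,

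$$0.880\,\xi_1+6.92\,\xi_2\le1+24.0\,\xi_m. \tag{9}$$

For the device of ref. [2], the left side is 0.36 and the right side is 1.08.

The devices that reach equality have 121 nm of PMMA between the mirror and the monolayer. For $N=0$, the monolayer is covered by 96 nm of PMMA and then gold, so no new material is needed. For $N=2$, it is covered by PMMA (122 nm), oxide (85 nm), PMMA (126 nm), oxide (85 nm), PMMA (100 nm) and gold. With $F(0)=1$,

$$\eta\int_WF^2dz=7.073,\qquad F_m^2=0.0991\,(c/d)^{2N},\qquad U=13.145-2.379\,(c/d)^{2N}.$$

**Table 1 | Lower hybrid polariton at fixed energy.** Couplings and fractions in the first row are those reported in ref. [2]. The other rows are predictions scaled from it with Eq. (2).

| Device | $\xi_1$ | $\xi_2$ | $10^3\xi_m$ | $V_1$ (meV) | $V_2$ (meV) | GaAs (%) | MoSe₂ (%) | Relative $Q$ |
|---|---|---|---|---|---|---|---|---|
| Ref. [2] | 0.154 | 0.0328 | 3.36 | 9.0 | 20.0 | 8.95 | 15.5 | 1 |
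| Optimal, $N=0$ | 0.657 | 0.0929 | 9.20 | 18.6 | 33.7 | 24 | 28 | 0.36 |
| Optimal, $N=2$ | 0.559 | 0.0791 | 1.65 | 17.1 | 31.1 | 22 | 26 | 2.0 |
| $N=2$, cut to 28 wells | 0.383 | 0.0916 | 1.91 | 14.2 | 33.4 | 16 | 31 | 1.8 |

The last row keeps seven periods on top of an ordinary Bragg mirror. It is not exactly optimal, but it exceeds the reference in both couplings, both exciton fractions and $Q$.

Retuning the original cavity cannot give these states. Put $\Delta=E_1-E$ in meV and $E_2-E_1=9$ meV (see Methods). The three-oscillator model of ref. [2] then gives, on the lower branch,

$$|\beta|^{-2}=1+\frac{(\Delta+9)^2}{100}\left(1+\frac{4.5^2}{\Delta^2}\right)\ge1+\frac{(9^{2/3}+4.5^{2/3})^3}{100}>4.5.$$

Its MoSe₂ fraction therefore stays below 23% at every cavity detuning.

## Discussion

Equation (7) gives the best possible linear trade-offs between the two couplings and the metal loss of a planar hybrid Tamm device. For GaAs and MoSe₂, an optimal stack quadruples the product $|\alpha|^2|\beta|^2$ at the observed polariton energy. It also reduces the metal contribution to the polariton linewidth to about one third.

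The gain in $V_1$ requires additional wells, as in refs. [6–8], and Eq. (4) shows how close such mirrors come to the limit. At $t=0.880$ the price is 1.92 for the transparent Bragg mirror and 1.70 for a quarter-wave W/AlAs mirror. It is 1.07 for 60 nm blocks centred on the antinodes, against the minimum of 1.02.

Loading the mirror is not enough, however. Any device with the monolayer on the semiconductor surface obeys Eq. (7) with $\nu_B$ in place of $\nu$. At the $V_1$ and $Q$ of one of the optimal devices above, it reaches at most 60% of that device's $V_2^2$.

The proof applies to any materials that meet the stated index conditions, whereas the numbers in Table 1 depend on the assumed optical constants. The model averages each QW block and omits exciton damping and leakage through finite mirrors. It does not cover laterally patterned structures such as the gratings of ref. [11]. The couplings characterize the emitting lower branch. A loaded mirror also supports Bragg polaritons near $E_1$ [7], so its full spectrum need not consist of only three lines.

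## Methods

### Optimization of one lobe

Consider a finite list of materials with $\varepsilon_i,r_i>0$, and a final price $p>0$. Write $F=\rho\sin\theta$ and $F'=\rho\cos\theta$. Then

$$\theta'=D=\cos^2\theta+\varepsilon\sin^2\theta>0,\qquad(\rho^2)'=(1-\varepsilon)\rho^2\sin2\theta,$$

and a lobe corresponds to $0\le\theta\le\pi$. Define $G$ by

$$\frac{dG}{d\theta}=\max_i\frac{(\varepsilon_i-1)G\sin2\theta-r_i\sin^2\theta}{\cos^2\theta+\varepsilon_i\sin^2\theta},\qquad G(\pi)=p.$$

The right side is continuous and globally Lipschitz in $G$, so there is a unique $C^1$ solution on $[0,\pi]$. For every filling of the lobe,

$$(\rho^2G)'+rF^2=\rho^2\left[D\frac{dG}{d\theta}+(1-\varepsilon)G\sin2\theta+r\sin^2\theta\right]\ge0. \tag{10}$$

Equality holds when a maximizing material is used at each $\theta$. Integration shows that $\rho^2G$ is exactly the least remaining cost, final price included. In particular $G>0$, and $T(p)=G(0)$. The bracket is affine in $(\varepsilon,r)$, so intermediate and graded indices cannot lower the cost.

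Write $\rho^2G=F^2f(Y)$, where $Y=-\cot\theta$ obeys $Y'=\varepsilon+Y^2$. The equation for $G$ becomes

$$H(f')+Y^2f'=2Yf,\qquad H(q)=\min_i(r_i+\varepsilon_iq), \tag{11}$$

where $f'=df/dY$.

The function $f$ is strictly convex. To see this, subtract Eq. (11) at $Y$ from the same equation at $Y+\delta$. Every difference quotient $\bar\varepsilon$ of $H$ lies between $\varepsilon_{\min}$ and $\varepsilon_{\max}$, and

$$[\bar\varepsilon+(Y+\delta)^2]\,[f'(Y+\delta)-f'(Y)]=2f(Y)\,\delta+o(\delta).$$

Since $f>0$, the slope $f'$ is strictly increasing. It takes every real value, because $f=(1+Y^2)G$ grows quadratically at both ends. The optimal material minimizes $r_i+\varepsilon_if'$, so each material appears at most once, in order of decreasing permittivity.

Two further facts will be used:

$$f'(0)<0,\qquad f(Y)\ge\varepsilon_{\min}\,p. \tag{12}$$

The first follows from $H(f'(0))=0$. For the second, $d(F'^2)=-\varepsilon\,d(F^2)$ on the descending part of the lobe. The squared slope at the final node is therefore at least $\varepsilon_{\min}$ times any earlier value of $F^2$ in that lobe.

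### Optimal mirrors

*Transparent materials.* Here $r=\varepsilon$, so $f'(0)=-1$ and $1+f'$ has the sign of $Y$. The optimum uses the highest index before the antinode and the lowest index after it. For the cap, integration of the sinusoidal field gives Eq. (6) and the price map

$$T_c(p)=p_c+(c/d)^2(p-p_c). \tag{13}$$

Hence $T_c(p)\ge p$ whenever $p\le p_c$. For the transparent semiconductor, the same calculation gives the fixed point $p_0$.

*Semiconductor with wells.* Put $\sigma=1+f'$. Then

$$H(f')=B(\sigma)\equiv\min(b^2\sigma,\;w^2\sigma-h,\;a^2\sigma).$$

The material changes from $b$ to $w$ at $\sigma=-h/(b^2-w^2)$, and from $w$ to $a$ at $\sigma=h/(w^2-a^2)$. At the antinode $B=0$, so $\sigma=h/w^2$ and the antinode lies inside W.

In the first layer, at phase $\varphi$ after the initial node, $F=\sin\varphi/b$. The remaining cost is $T(p)-(\varphi-\sin\varphi\cos\varphi)/2b$. Equation (11) then gives $\sigma=-[2bT(p)-\varphi]\cot\varphi$. In the last layer, at phase $\varphi$ before the final node, it gives $\sigma=(2ap+\varphi)\cot\varphi$. These two relations yield Eq. (3).

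Equation (4) follows from the continuity of $F$ and $F'$, the constancy of $\varepsilon F^2+F'^2$ in each layer, and the identity $2\varepsilon F^2=\varepsilon F^2+F'^2-(FF')'$.

Conversely, any solution of Eqs. (3) and (4) with $p>0$ is the optimum. Its remaining cost obeys $f''=2f/(\varepsilon+Y^2)>0$ in each layer. Equation (3) makes $\sigma$ continuous and equal to the switching values at the interfaces. Each layer therefore uses the minimizing material, and Eq. (11) holds.

*Many lobes.* The map $T$ is a minimum of affine functions with positive slopes and with intercepts bounded away from zero. It is therefore increasing and continuous, and $T(p)/p$ decreases strictly from infinity. Quarter-wave layers show that $T(p)/p<1$ for large $p$, so the fixed point is unique. They also give $T(p_0)\le p_0$, so the sequence (5) decreases to $p_\infty$.

In a bound mode, $F$ and $F''=-\varepsilon F$ are square integrable in the semiconductor, so $F'\to0$ at depth. Summing Eq. (10) over the lobes gives a cost of at least $p_MF'^2$ from the initial node. The optimal lobes attain it. Their field decays, because $\tau<1$ at a fixed point.

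### Proof of the hybridization limit

If $F(0)=0$, Eq. (7) follows from $\xi_1\le1$. Otherwise set $F(0)=1$. By Eq. (1), the outward decay rates below and above the monolayer are $Y_0$ and $s-Y_0$ for some $Y_0$. We have

$$U(1-t\xi_1+\mu\xi_m)=C_\downarrow+C_\uparrow. \tag{14}$$

Here $C_\downarrow$ is the cost below the monolayer. The term $C_\uparrow$ is the cost of the cap above it plus $(\mu+\varepsilon_\infty/2\kappa)F_m^2$.

*Above the monolayer.* At the metal $Y=\kappa$, and by definition $g_{p_\mu}(\kappa)=\mu+\varepsilon_\infty/2\kappa$. The price $p_\mu$ is positive because $\varepsilon_\infty\ge c^2$ and $\arctan(c/\kappa)<c/\kappa$.

By Eq. (10), the accumulated cost plus $F^2g_{p_\uparrow}(Y)$ cannot decrease within a lobe. At a node, its second term jumps from $p_\uparrow F'^2$ to $T_c(p_\uparrow)F'^2$, which is no smaller. Since $p_\uparrow\le p_\mu$,

$$C_\uparrow\ge g_{p_\uparrow}(s-Y_0). \tag{15}$$

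*Below the monolayer.* The semiconductor surface may lie at any depth. If it is at a node, the price there is at least $p_M\ge p_\downarrow$. Otherwise let $Y_s$ be the decay rate at the surface, so that the cost beyond it is at least $F^2m(Y_s)$.

Put $\sigma=1+m'$. In a cap material of permittivity $\varepsilon$, Eq. (11) gives

$$(F^2m)'+\varepsilon F^2=F^2[\varepsilon\sigma-B(\sigma)]. \tag{16}$$

Let $\sigma_*=h/(w^2-c^2)$. For $\sigma\le0$ we have $\varepsilon\sigma\ge b^2\sigma\ge B$. For $0\le\sigma\le\sigma_*$ we have $\varepsilon\sigma\ge c^2\sigma\ge B$. For $\sigma\ge\sigma_*$ we have $c^2\sigma\le B$. There are two cases.

1. Suppose $\sigma(Y_s)\le\sigma_*$. By convexity, $\sigma\le\sigma_*$ at all earlier points of that lobe, so Eq. (16) is non-negative there. The cost from any such point is at least $F^2m(Y)$.
2. Suppose $\sigma(Y_s)>\sigma_*$. Imagine completing the lobe with index $c$. Equation (16) is non-positive along this completion, so $m(Y_s)\ge g_{p_{M-1}}(Y_s)\ge g_{p_\downarrow}(Y_s)$. By Eq. (10) for the cap, the cost from any earlier point of the lobe is at least $F^2g_{p_\downarrow}(Y)$.

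If the surface lies beyond the lobe containing the monolayer, the price at the start of its own lobe is thus at least $\min[p_M,T_c(p_\downarrow)]\ge p_\downarrow$. Equation (13) carries this bound back through all intervening cap lobes. In every case,

$$C_\downarrow\ge\min[m(Y_0),\,g_{p_\downarrow}(Y_0)]. \tag{17}$$

Equations (14), (15) and (17) prove Eq. (7). If the monolayer is on the surface, $C_\downarrow\ge m(Y_0)$ holds directly, which gives the bound with $\nu_B$.

*Sharpness.* Take the minimizer $Y_0$ of the smaller expression in Eq. (8), and fill both sides optimally.

Below the monolayer, type B attains its cost by construction. Type A does so when $p_M\le p_c$, with the semiconductor starting at the first node. If $p_M>p_c$, inserting $n$ quarter-wave cap pairs at that node gives the price $T_c^{\,n}(p_M)\to p_c$.

Above the monolayer, suppose first that $p_\mu\le p_c$. Equation (11) gives

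$$g_{p_\mu}'(\kappa)=\frac{2\kappa\mu+\varepsilon_\infty-c^2}{c^2+\kappa^2}\ge0.$$

If $s-Y_0>\kappa$, then $Y_0<0$. By convexity and Eq. (12), both terms in Eq. (8) would then have negative derivative in $Y$, which is impossible at a minimum. Hence the optimal filling reaches $Y=\kappa$ in its first lobe. Placing the metal there gives equality in Eq. (15).

If $p_\mu=p_c$, the jumps at the nodes vanish, so the metal may equally be placed at $Y=\kappa$ after any number $N$ of nodes. If $p_\mu>p_c$, the same structures have an excess cost proportional to $(c/d)^{2N}\to0$.

Each field so constructed solves Eq. (1) at energy $E$ and decays on both sides. The constant $\nu$ is therefore attained or approached arbitrarily closely. ∎

### Material parameters and calibration

The quarter-wave thicknesses of ref. [2] give $a=3.00$ and $b=3.41$ at its design wavelength of 750 nm, where we place the polariton. We assume indices of 3.65 for GaAs, 3.30 for GaInP, $c=1.49$ for PMMA and $d=2.20$ for the oxide. For gold we assume $\kappa=4.5$ and $\varepsilon_\infty=9$. The value of $\varepsilon_m''$ cancels from ratios of $Q$. Wells of 5 nm with 10 nm AlAs barriers give $\eta=10.44$.

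The reported couplings and fractions imply $E_1-E=13.1$ meV and $E_2-E=22.1$ meV, so $K_1=63.8$ and $K_2=38.1$. We take $w=3.25$ and $s=0.16$. With the reference mode below, these values reproduce the reported $|\alpha/\gamma|^2$ and $|\beta/\gamma|^2$ to within 3%.

For the reference device, we centre the QW block in the 112 nm spacer and let the Bragg mirror end on AlGaAs. The field is propagated upward from the node at the top of the mirror.

| Region | $(F,F')$ at its upper face | Contribution to $U$ |
|---|---|---|
| Bragg mirror | (0, 1) | 1.9156 |
| AlAs, 26 nm | (0.2026, 0.7940) | 0.0285 |
| QW block, 60 nm | (0.2311, −0.7072) | 0.4246 |
| AlAs, 26 nm | (0.0402, −0.9829) | 0.0449 |
| GaInP, 63 nm | (−0.3004, 0.0365) | 0.2453 |
| PMMA and gold | – | 0.0914 |

Thus $U=2.750$, $F(0)^2=0.0902$ and $F_m^2=0.00923$, which give the overlaps in the first row of Table 1. Matching this field to the metal requires 85 nm of PMMA, close to the nominal 80 nm of the experiment.

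For the last row of Table 1, seven periods contribute $(1-\tau^7)(u-\chi I)/(1-\tau)$ to $U$ per unit squared slope at the surface. The Bragg mirror beneath them contributes $\tau^7p_0$. The QW overlap integral is reduced by the factor $1-\tau^7$.
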